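\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf A short proof of Ball's Santal\'o-type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky, Patsalos and Saroglou recently showed that, among symmetric convex bodies $K$ in $\R^n$, the quantity
$$\int_K\int_{K^\circ}\langle x,y\rangle^2\,dy\,dx$$
is maximized exactly by ellipsoids, which settles a 1986 conjecture of Ball. For isotropic $K$, they obtained a sharp bound in each direction separately. We give a short proof of both results, equality cases included. After one explicit shear, we revolve half of $K$ and half of $K^\circ$ around a hyperplane. This turns their second moments into volumes in $\R^{n+2}$, where the classical Blaschke--Santal\'o inequality applies. No partition theorem is needed.
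\end{abstract}

\section{Introduction}

We work in $\R^n$ with its standard inner product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$ and basis $e_1,\dots,e_n$. We write $o$ for the origin, $|\cdot|$ for Lebesgue measure, $B_2^n$ for the closed unit ball and $\omega_n$ for its volume. Points of $\R^n$ are split as $x=(x_1,x')$ with $x'\in\R^{n-1}$, and for $L\subseteq\R^n$ we put
$$L_+=\{x\in L:\ x_1\geq 0\}.$$
By a convex body we mean a compact convex set of positive volume, and we call it symmetric if it is invariant under $x\mapsto -x$. A convex body $K$ with $o$ in its interior has the polar body $K^\circ=\{y:\langle x,y\rangle\leq 1\text{ for all }x\in K\}$. Recall that $(K^\circ)^\circ=K$, and that
\begin{equation}\label{eq-polar}
(TK)^\circ=T^{-t}K^\circ\qquad\text{for }T\in GL(n).
\end{equation}

The following classical theorem is the only result that we use without proof.

\begin{oldtheorem}[Blaschke--Santal\'o inequality]\label{thm-BS}
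Every convex body $C\subseteq\R^m$ with centroid $c$ satisfies
$$|C|\cdot|(C-c)^\circ|\leq\omega_m^2,$$
and equality holds precisely when $C$ is an ellipsoid.
\end{oldtheorem}

In general dimension, the inequality goes back to Santal\'o \cite{San} and the equality case to Petty \cite{Pet}. Meyer and Pajor \cite{MeP} gave an elementary proof of both by Steiner symmetrization; see also \cite[Section 10.5]{Sch}.

Ball \cite{Bal86,Bal88} proposed a second moment inequality which implies the symmetric case of Theorem~\ref{thm-BS}, and he verified it for unconditional bodies. The general case remained open until the work of B\"or\"oczky, Patsalos and Saroglou \cite{BPS}.

\begin{theorem}[B\"or\"oczky, Patsalos, Saroglou]\label{thm-Ball}
Every symmetric convex body $K\subseteq\R^n$ satisfies
$$\int_K\int_{K^\circ}\langle x,y\rangle^2\,dy\,dx\leq\int_{B_2^n}\int_{B_2^n}\langle x,y\rangle^2\,dy\,dx,$$
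and equality holds precisely when $K$ is an ellipsoid centered at $o$.
\end{theorem}

They derived it from a stronger, directional statement. Call a symmetric convex body $L$ isotropic if $\int_L\langle x,u\rangle^2\,dx$ takes the same value for all unit vectors $u$. The volume of $L$ is not prescribed.

\begin{theorem}[B\"or\"oczky, Patsalos, Saroglou]\label{thm-main}
Suppose that $K\subseteq\R^n$ is a symmetric convex body and that at least one of $K$, $K^\circ$ is isotropic. For any given $u\neq o$, we have
\begin{equation}\label{eq-main}
\int_K\langle x,u\rangle^2\,dx\int_{K^\circ}\langle y,u\rangle^2\,dy\leq\left(\int_{B_2^n}\langle x,u\rangle^2\,dx\right)^2,
\end{equation}
and equality holds precisely when $K$ is a Euclidean ball centered at $o$.
\end{theorem}

The proof in \cite{BPS}, which to our knowledge has so far been the only one, cuts $\R^n$ into $2^n$ cones. It relies on Lehec's refinement \cite{Leh09a} of the Yao--Yao equipartition theorem \cite{YY}, on the fact that the dual cones again form a partition \cite{Leh09b}, and on the Pr\'ekopa--Leindler inequality in each cone. In the case of equality, it produces one ellipsoid for each cone, and further partitions are used to show that these ellipsoids coincide.

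The purpose of this note is to show that both theorems follow in a few lines from Theorem~\ref{thm-BS} in dimension $n+2$. The point is that $4\pi x_1^2\,dx_1$ is the radial part of Lebesgue measure on $\R^3$. If we replace the coordinate $x_1\geq0$ by the length of a vector in $\R^3$, then second moments become volumes, and the relation $\langle x,y\rangle\leq1$ survives by the Cauchy--Schwarz inequality. The resulting sets need not be convex, so we use Theorem~\ref{thm-BS} through the following known consequence. For star bodies, it is due to Lutwak \cite{Lut}; see also Lehec \cite{Leh09c}.

\begin{oldtheorem}\label{thm-sets}
Let $X,Y\subseteq\R^m$ be compact sets of positive volume. Assume that $\int_Xx\,dx=o$ and that $\langle x,y\rangle\leq1$ whenever $x\in X$ and $y\in Y$. Then
$$|X|\cdot|Y|\leq\omega_m^2,$$
and if equality holds, then $Y$ is an ellipsoid centered at $o$.
\end{oldtheorem}

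The ingredients of our argument have precedents. Extra dimensions are used to turn integrals into volumes in the work of Artstein-Avidan, Klartag and Milman \cite{AKM} on the functional Santal\'o inequality. The construction closest to ours is that of Li, Wan and Zhang \cite{LWZ}. They replace one coordinate of an unconditional body and of its polar by the $\ell_\infty$ and $\ell_1$ norms of a vector in $\R^3$, and obtain lower bounds for second moments from the unconditional Mahler inequality. For the upper bound, they appeal to \cite{BPS}. The shear that moves the barycenter of one half onto an axis appears in Lehec's inductive proof \cite{Leh09c} of the functional Santal\'o inequality. From \cite{BPS} we take the observation that, by isotropy, a shear can only increase the left side of \eqref{eq-main}, as well as the passage from Theorem~\ref{thm-main} to Theorem~\ref{thm-Ball}. What is new here is that a single shear and a Euclidean lift together reduce the problem, for every symmetric body, to the classical inequality. We do not address the stability estimates that form the second part of \cite{BPS}.

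Section~\ref{secSets} contains the standard derivation of Theorem~\ref{thm-sets} from Theorem~\ref{thm-BS}. The lift is described in Section~\ref{secLift}, and Theorems~\ref{thm-Ball} and~\ref{thm-main} are proved in Section~\ref{secProof}.

\section{Proof of Theorem \ref{thm-sets}}
\label{secSets}

Let $C$ be the convex hull of $Y$, and let $c$ be the centroid of the convex body $C$. Then $\langle x,y\rangle\leq1$ for all $x\in X$ and $y\in C$. Since $c$ is an interior point of $C$, the set $X$ lies in the open set $\{x:\langle x,c\rangle<1\}$. On this open set, the map
$$\Phi(x)=\frac{x}{1-\langle x,c\rangle}$$
is injective, with inverse $\xi\mapsto\xi/(1+\langle\xi,c\rangle)$, and its Jacobian is $(1-\langle x,c\rangle)^{-m-1}$. Moreover, $\Phi(X)\subseteq(C-c)^\circ$, because
$$\langle\Phi(x),y-c\rangle=\frac{\langle x,y\rangle-\langle x,c\rangle}{1-\langle x,c\rangle}\leq1\qquad\text{for }x\in X,\ y\in C.$$
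By strict convexity, $(1-t)^{-m-1}\geq1+(m+1)t$ for $t<1$, with equality only at $t=0$. Hence
\begin{equation}\label{eq-tangent}
|(C-c)^\circ|\geq\int_X(1-\langle x,c\rangle)^{-m-1}\,dx\geq\int_X\big(1+(m+1)\langle x,c\rangle\big)\,dx=|X|,
\end{equation}
and the second inequality is strict unless $c=o$. Theorem~\ref{thm-BS} now gives
$$|X|\cdot|Y|\leq|(C-c)^\circ|\cdot|C|\leq\omega_m^2.$$

If $|X|\cdot|Y|=\omega_m^2$, then $C$ is an ellipsoid, its center is $c=o$ by \eqref{eq-tangent}, and $|Y|=|C|$. The open set $(\operatorname{int}C)\setminus Y$ then has measure zero, so it is empty. As $Y$ is closed, $Y=C$. \qed

\section{Sets of revolution}
\label{secLift}

To a symmetric convex body $L\subseteq\R^n$ we associate the compact set
$$\widehat L=\big\{(z,x')\in\R^3\times\R^{n-1}:\ (\|z\|,x')\in L\big\}\subseteq\R^{n+2},$$
obtained by revolving $L_+$ around the hyperplane $e_1^\perp$. Polar coordinates in $z$ and the symmetry of $L$ give
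\begin{equation}\label{eq-lift}
|\widehat L|=4\pi\int_{L_+}x_1^2\,dx=2\pi\int_Lx_1^2\,dx,
\qquad
\int_{\widehat L}(z,x')\,dz\,dx'=\left(o,\ 4\pi\int_{L_+}x_1^2\,x'\,dx\right).
\end{equation}
For $L=B_2^n$ we have $\widehat L=B_2^{n+2}$, and so
\begin{equation}\label{eq-ball}
\omega_{n+2}=2\pi\int_{B_2^n}x_1^2\,dx.
\end{equation}

\begin{proposition}\label{prop-key}
Let $L\subseteq\R^n$ be a symmetric convex body with $\int_{L_+}x_1^2\,x'\,dx=o$. Then
\begin{equation}\label{eq-key}
\int_Lx_1^2\,dx\int_{L^\circ}y_1^2\,dy\leq\left(\int_{B_2^n}x_1^2\,dx\right)^2,
\end{equation}
and if equality holds, then $L$ is an ellipsoid.
\end{proposition}

\begin{proof}
Put $X=\widehat L$ and $Y=\widehat{L^\circ}$. By \eqref{eq-lift}, both sets have positive volume, and the centroid of $X$ is the origin. If $(z,x')\in X$ and $(w,y')\in Y$, then $(\|z\|,x')\in L$ and $(\|w\|,y')\in L^\circ$, whence
$$\langle z,w\rangle+\langle x',y'\rangle\leq\|z\|\,\|w\|+\langle x',y'\rangle\leq1.$$
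Thus Theorem~\ref{thm-sets} yields $|X|\cdot|Y|\leq\omega_{n+2}^2$. In view of \eqref{eq-lift} and \eqref{eq-ball}, this is \eqref{eq-key}.

If equality holds, then $Y$ is an ellipsoid centered at $o$, and hence so is its central section
$$E=\big\{(y_1,y')\in\R^n:\ ((y_1,0,0),y')\in Y\big\}.$$
By the definition of $Y$, we have $E_+=(L^\circ)_+$. Since both $E$ and $L^\circ$ are symmetric, $L^\circ=E$. Therefore $L=E^\circ$ is an ellipsoid.
\end{proof}

\section{Proof of Theorem \ref{thm-Ball} and Theorem \ref{thm-main}}
\label{secProof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The statement is unchanged when $K$ and $K^\circ$ are interchanged, so let $K^\circ$ be isotropic. After a rotation and a rescaling of $u$, we have $u=e_1$. Define $a\in\R^{n-1}$ and a shear $T$ by
$$a=\frac{\int_{K_+}x_1^2\,x'\,dx}{\int_{K_+}x_1^3\,dx},\qquad T(x_1,x')=(x_1,\ x'-x_1a),$$
and put $L=TK$. As $T$ preserves both volume and the first coordinate,
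$$\int_Lx_1^2\,dx=\int_Kx_1^2\,dx\qquad\text{and}\qquad\int_{L_+}x_1^2\,x'\,dx=\int_{K_+}x_1^2\,(x'-x_1a)\,dx=o.$$
Next, $T^{-1}e_1=(1,a)$. So \eqref{eq-polar} and the isotropy of $K^\circ$ give
$$\int_{L^\circ}y_1^2\,dy=\int_{K^\circ}\langle y,T^{-1}e_1\rangle^2\,dy=(1+\|a\|^2)\int_{K^\circ}y_1^2\,dy.$$
Applying Proposition~\ref{prop-key} to $L$, we obtain
\begin{equation}\label{eq-final}
(1+\|a\|^2)\int_Kx_1^2\,dx\int_{K^\circ}y_1^2\,dy\leq\left(\int_{B_2^n}x_1^2\,dx\right)^2,
\end{equation}
which implies \eqref{eq-main}.

Equality in \eqref{eq-main} forces $a=o$ and equality in \eqref{eq-final}. Then $K=L$ is an ellipsoid by Proposition~\ref{prop-key}, say $K^\circ=AB_2^n$ with $A\in GL(n)$. Since
$$\int_{K^\circ}\langle y,v\rangle^2\,dy=|\det A|\,\|A^tv\|^2\int_{B_2^n}y_1^2\,dy\qquad\text{for all }v\in\R^n,$$
isotropy means that $A$ is a multiple of an orthogonal map. Hence $K$ is a ball centered at $o$. Conversely, if $K=rB_2^n$, then the factors $r^{n+2}$ and $r^{-n-2}$ on the left of \eqref{eq-main} cancel, and equality holds.
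\end{proof}

\noindent{\bf Remark.} The exponent $2$ matters only where isotropy is used. Let $p$ be a positive integer. Replace $\R^3$ by $\R^{p+1}$ in the lift, and $x_1^2$, $x_1^3$ by $x_1^p$, $x_1^{p+1}$ in the definition of $a$. The same argument then shows that, for every symmetric convex body $K$, the vector $v=(1,a)$ satisfies
$$\int_K|x_1|^p\,dx\int_{K^\circ}|\langle y,v\rangle|^p\,dy\leq\left(\int_{B_2^n}|x_1|^p\,dx\right)^2.$$

\begin{proof}[Proof of Theorem~\ref{thm-Ball}]
By \eqref{eq-polar}, the double integral takes the same value for $K$ and for all its images under $GL(n)$. One of these images is isotropic, namely $M^{-1/2}K$ with $M=\int_Kxx^t\,dx$. So it suffices to treat isotropic $K$. In this case $\int_K\langle x,y\rangle^2\,dx=\sum_iy_i^2\int_Kx_i^2\,dx$ for every $y$, and therefore
$$\int_K\int_{K^\circ}\langle x,y\rangle^2\,dy\,dx=\sum_{i=1}^n\int_Kx_i^2\,dx\int_{K^\circ}y_i^2\,dy.$$
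The same identity holds for $B_2^n$. By Theorem~\ref{thm-main}, each summand is at most the corresponding summand for $B_2^n$, with equality precisely when $K$ is a ball centered at $o$. The linear images of such balls are the ellipsoids centered at $o$, so both the inequality and its equality case follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM}
S. Artstein-Avidan, B. Klartag, V. Milman:
The Santal\'o point of a function, and a functional form of the Santal\'o inequality.
Mathematika, 51 (2004), 33--48.

\bibitem{Bal86}
K. Ball:
Isometric problems in $\ell_p$ and sections of convex sets.
PhD thesis, University of Cambridge, 1986.

\bibitem{Bal88}
K. Ball:
Some remarks on the geometry of convex sets.
In: Geometric Aspects of Functional Analysis, Lecture Notes in Math., 1317, Springer, 1988.

\bibitem{BPS}
K. J. B\"or\"oczky, K. Patsalos, C. Saroglou:
On Ball's conjectured Santal\'o-type inequality.
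arXiv:2602.20325.

\bibitem{Leh09a}
J. Lehec:
On the Yao-Yao partition theorem.
Arch. Math. (Basel), 92 (2009), 366--376.

\bibitem{Leh09b}
J. Lehec:
Partitions and functional Santal\'o inequalities.
Arch. Math. (Basel), 92 (2009), 89--94.

\bibitem{Leh09c}
J. Lehec:
A direct proof of the functional Santal\'o inequality.
C. R. Math. Acad. Sci. Paris, 347 (2009), 55--58.

\bibitem{LWZ}
H. Li, Y. Wan, Y. Zhang:
Volume inequalities and matrix Mahler conjectures for inertia ellipsoids.
arXiv:2612.28784.

\bibitem{Lut}
E. Lutwak:
Extended affine surface area.
Adv. Math., 85 (1991), 39--68.

\bibitem{MeP}
M. Meyer, A. Pajor:
On the Blaschke-Santal\'o inequality.
Arch. Math. (Basel), 55 (1990), 82--93.

\bibitem{Pet}
C. M. Petty:
Affine isoperimetric problems.
Ann. New York Acad. Sci., 440 (1985), 113--127.

\bibitem{San}
L. A. Santal\'o:
Un invariante af\'{\i}n para los cuerpos convexos del espacio de $n$ dimensiones.
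Port. Math., 8 (1949), 155--161.

\bibitem{Sch}
R. Schneider:
Convex Bodies: The Brunn-Minkowski Theory, second edition.
Cambridge University Press, 2014.

\bibitem{YY}
A. C. Yao, F. F. Yao:
A general approach to $d$-dimensional geometric queries.
In: Proc. 17th ACM Symposium on Theory of Computing, 1985, 163--168.

\end{thebibliography}
\end{document}
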